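\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{parityrule}[theorem]{Rule}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of Constructive Bounds for $\ell_2$ Prefix Discrepancy and Steinitz Problems via a Parity Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dutta, Jha and Jiang \cite{DJJ26} showed that any $n$ vectors in the Euclidean unit ball of $\R^d$ can be signed efficiently so that every prefix sum has length $O(\sqrt d+d^{1/4}\log^{7/4}n)$. The simplest earlier proof that we know comes from the Gaussian triplet walk of Aden-Ali \cite{Ade26}, which gives the better bound $O(\sqrt d+\sqrt{\log n})$. That walk runs three Metropolis chains, and its one hard step is a lemma that couples their increments so that they add up to a sign.

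We give a simpler, self-contained proof of the $O(\sqrt d+\sqrt{\log n})$ bound. We keep the three chains, but perform the Metropolis acceptance test \emph{before} deciding which chains move. The coupling lemma and its sampling subroutine can then be replaced by one roll of a die, under a ``parity rule'' that is verified by counting.
\end{abstract}

\section{Introduction}

The Steinitz problem asks how to order short vectors that sum to zero so that their partial sums stay short. In the Euclidean case we are given $v_1,\dots,v_n\in\R^d$ with $\|v_i\|_2\le 1$ and $\sum_i v_i=0$, and we seek a permutation $\pi$ for which $\max_t\|\sum_{i\le t}v_{\pi(i)}\|_2$ is small. Steinitz \cite{Ste13} proved that $O(d)$ is always achievable, and Grinberg and Sevastyanov \cite{GS80} obtained the bound $d$. The right order has long been conjectured to be $\sqrt d$. Banaszczyk \cite{Ban12} gave a non-constructive proof of $O(\sqrt d+\sqrt{\log n})$, and a recent preprint \cite{Ope26} announces that an ordering achieving $O(\sqrt d)$ always exists. This paper is about efficient algorithms.

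\smallskip
\noindent\textbf{Prefix Discrepancy.}
In the $\ell_2$ prefix discrepancy problem the order is fixed, the total is arbitrary, and we choose signs $x\in\{\pm1\}^n$ to make $\max_t\|\sum_{i\le t}x_iv_i\|_2$ small. Algorithms for this problem transfer to the Steinitz problem \cite{Cho94,HS14}. Bansal and Garg \cite{BG17} achieved $O(\sqrt{d\log n})$ in polynomial time. Dutta, Jha and Jiang \cite[Theorem 1.1]{DJJ26} achieved
\begin{equation}\label{eq:DJJ}
O\big(\sqrt d+d^{1/4}\log^{7/4}n\big),
\end{equation}
which is $O(\sqrt d)$ once $d\ge\log^7n$. They use a random walk steered by a semidefinite program, the affine spectral independence of \cite{BJ26}, and two tree data structures.

Soon afterwards, Aden-Ali \cite[Theorem 1]{Ade26} gave a linear-time online algorithm in which every signed prefix sum is a sum of three dependent standard Gaussian vectors. He states the consequences for the $\ell_\infty$ norm, but a Gaussian tail bound also gives $O(\sqrt d+\sqrt{\log n})$ for the $\ell_2$ norm. To our knowledge, this has been the simplest proof of \eqref{eq:DJJ}.

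\subsection{Our Results}

We give a simpler proof of the following theorem. The contribution is the proof and the sampling rule behind it, since the asymptotic bounds in this section already follow from \cite{Ade26}.

\begin{restatable}[Algorithmic $\ell_2$ to $\ell_2$ prefix discrepancy]{theorem}{mainthm}\label{thm:main}
Let $v_1,\dots,v_n\in\R^d$ have Euclidean norm at most $1$. A randomized algorithm with expected running time $O(nd)$ finds $x\in\{\pm1\}^n$ such that, for every $t\in[n]$,
\[
\Big\|\sum_{i=1}^t x_iv_i\Big\|_2\le 6\sqrt{2d+4\ln(8n)}=O\big(\sqrt d+\sqrt{\log n}\big).
\]
\end{restatable}

Since $\sqrt{\log n}\le d^{1/4}\log^{7/4}n$ for all $d,n\ge1$, this contains \eqref{eq:DJJ} for every choice of parameters. The running time counts arithmetic operations, exponentials, and uniform or Gaussian samples at unit cost. Appendix~\ref{app:bits} gives a version that uses only integers and fair coins.

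The other two bounds of \cite{DJJ26} follow as well, again in stronger form.

\begin{corollary}[Algorithmic $\ell_2$ Steinitz]\label{cor:steinitz}
If in addition $\sum_iv_i=0$, then one can efficiently find an ordering of the vectors whose partial sums all have Euclidean norm $O(\sqrt d+\sqrt{\log n})$.
\end{corollary}

\begin{corollary}[Algorithmic $\ell_\infty$ to $\ell_2$ prefix discrepancy]\label{cor:infty}
For $v_1,\dots,v_n\in[-1,1]^d$, one can efficiently find signs whose prefix sums all have Euclidean norm $O(d+\sqrt{d\log n})$.
\end{corollary}

\subsection{Our Approach in a Nutshell}\label{sec:nutshell}

We keep three particles in $\R^d$. When $v_t$ is processed, particle $j$ moves by $\delta_jv_t$ with $\delta_j\in\{-1,0,1\}$. Seen alone, each particle is a Metropolis chain for the standard Gaussian, so it stays near the origin. The steps are correlated so that $\delta_1+\delta_2+\delta_3=\pm1$, and this sum is the sign $x_t$. A signed prefix sum is then the total displacement of the particles. This architecture, including the choice of chain, is due to Aden-Ali \cite{Ade26}.

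The difficulty lies in correlating the steps. In \cite[Lemma 6]{Ade26} this is done for six prescribed real probabilities $\Pr[\delta_j=\pm1]$. One computes the probability that all three particles must move, proves that a certain box in $\R^3$ meets a certain slab, and finds a point of the intersection greedily. One then runs one of two sampling procedures built from that point.

We avoid these steps by running the acceptance test first, for both directions at once. A move that passes is called \emph{open}. Testing one direction with a uniform number $U$ and the other with $1-U$ guarantees that every particle has an open move. It remains to make each open move with probability exactly $1/3$, a task that no longer depends on any real parameter. We solve it by letting one random particle try a move, and using the other two to make the number of moves odd.

\smallskip
\noindent\textbf{Roadmap.}
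Section~\ref{sec:rule} states and verifies the parity rule, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. These two sections are the whole proof, and they rely on no outside result. Section~\ref{sec:cor} derives the corollaries, and Section~\ref{sec:conclusion} has some closing remarks.

\subsection{Further Related Work}

\noindent\textbf{Online Vector Balancing.}
The self-balancing walk of Alweiss, Liu and Sawhney \cite{ALS21} keeps all prefix sums subgaussian with variance parameter $O(\log n)$. Kulkarni, Reis and Rothvoss \cite{KRR24} reduced the parameter to $O(1)$ with an exponential-time algorithm. The idea of balancing vectors with a walk that preserves a Gaussian is due to Liu, Sah and Sawhney \cite{LSS22}, whose steps are not always signs. Smirnov and Vershynin \cite{SV26} use a Metropolis walk to stay inside a convex body while discarding some vectors. Altschuler and Tikhomirov \cite{AT26} combine that walk with Aden-Ali's coupling lemma for the online Beck--Fiala problem.

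\smallskip
\noindent\textbf{Offline Vector Balancing.}
The Koml\'os conjecture, which concerns the $\ell_\infty$ norm of the final sum only, was recently proved by Guo, Fang and Lu \cite{GFL26}; see also \cite{KL26}. The monograph \cite{BN26} surveys algorithmic discrepancy, including the prefix problem.

\section{Preliminaries and the Parity Rule}\label{sec:rule}

\noindent\textbf{Notation.}
We write $[n]=\{1,\dots,n\}$ and $\|\cdot\|=\|\cdot\|_2$, and $\log$ has base $2$. The standard Gaussian density on $\R^d$ is $\gamma(z)=(2\pi)^{-d/2}e^{-\|z\|^2/2}$.

\smallskip
Suppose that each particle $j\in[3]$ has a nonempty set $O_j\subseteq\{\pm1\}$ of open moves. By the pigeonhole principle, some sign $s$ is open for at least two particles; fix one. The \emph{first move} of a particle is $s$ if $s$ is open for it, and $-s$ otherwise. If both signs are open for a particle, then $-s$ is its \emph{second move}.

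\begin{parityrule}[Parity rule]\label{rule:parity}
Pick $k\in[3]$ uniformly at random. Particle $k$ makes its second move if it has one, and otherwise stays. Each of the other two particles either makes its first move or stays. There are two ways to arrange this so that the total number of moves is odd, and a fair coin chooses between them.
\end{parityrule}

Let $\delta_j$ be the move made by particle $j$, with $\delta_j=0$ if it stays.

\begin{lemma}\label{lem:parity}
Under Rule~\ref{rule:parity}, we always have $\delta_1+\delta_2+\delta_3\in\{\pm1\}$. Each particle makes each of its open moves with probability exactly $1/3$, and it makes no other move.
\end{lemma}

\begin{proof}
Either one or three particles move. If three do, then particle $k$ moves by $-s$ and at least one of the others moves by $s$, so two of the moves cancel. In both cases the sum is $\pm1$.

If particle $j$ has a second move, it makes it exactly when $k=j$, which has probability $1/3$. If $k\ne j$, the coin chooses between moving both or neither of the particles other than $k$, or else between moving one or the other. Either way $j$ moves on exactly one side of the coin. So $j$ makes its first move with probability $\frac23\cdot\frac12=\frac13$.
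\end{proof}

\section{$\ell_2$ to $\ell_2$ Prefix Discrepancy}\label{sec:main}

We now prove the main theorem.

\mainthm*

\subsection{Algorithm}\label{sec:alg}

Sample $z_0\sim N(0,I_d)$ and start all three particles there, so that $z_{0,j}=z_0$ for $j\in[3]$. For $t=1,\dots,n$, do the following with fresh randomness.
\begin{enumerate}
\item Draw $U$ uniformly from $[0,1]$. For each particle $j$, with position $z=z_{t-1,j}$, declare
\[
+1\ \text{open if}\ \ U\le\frac{\gamma(z+v_t)}{\gamma(z)},
\qquad\qquad
-1\ \text{open if}\ \ 1-U\le\frac{\gamma(z-v_t)}{\gamma(z)}.
\]
\item Draw $(\delta_1,\delta_2,\delta_3)$ by Rule~\ref{rule:parity}. Set $z_{t,j}=z_{t-1,j}+\delta_jv_t$ and $x_t=\delta_1+\delta_2+\delta_3$.
\end{enumerate}

\subsection{Analysis}

We first check that the rule applies, so that every $x_t$ is a sign by Lemma~\ref{lem:parity}.

\begin{lemma}\label{lem:open}
Every particle always has an open move.
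\end{lemma}

\begin{proof}
For $\|v\|\le1$, the AM--GM inequality gives
\begin{equation}\label{eq:balance}
\frac{\gamma(z+v)}{\gamma(z)}+\frac{\gamma(z-v)}{\gamma(z)}\ \ge\ 2e^{-\|v\|^2/2}\ \ge\ 1=U+(1-U).
\end{equation}
Hence the two tests in Step 1 cannot both fail.
\end{proof}

The next lemma is the usual invariance of the Metropolis chain \cite{MRR53}.

\begin{lemma}\label{lem:gauss}
Every $z_{t,j}$ has distribution $N(0,I_d)$.
\end{lemma}

\begin{proof}
We use induction on $t$. Write $v=v_t$, condition on the three positions at time $t-1$, and let $z=z_{t-1,j}$. A sign $\sigma$ is open for particle $j$ with probability $\min\{1,\gamma(z+\sigma v)/\gamma(z)\}$. By Lemma~\ref{lem:parity}, $\delta_j=\sigma$ with one third of this probability, whatever the other two positions are. Since $z_{t-1,j}$ has density $\gamma$, the density of $z_{t,j}$ at a point $y$ is
\begin{equation}\label{eq:flow}
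\gamma(y)-\underbrace{\frac13\sum_{\sigma=\pm1}\min\{\gamma(y),\gamma(y+\sigma v)\}}_{\text{mass leaving }y}
+\underbrace{\frac13\sum_{\sigma=\pm1}\min\{\gamma(y-\sigma v),\gamma(y)\}}_{\text{mass entering }y}=\gamma(y).\qedhere
\end{equation}
\end{proof}

\subsection{Putting Things Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R^2=2d+4\ln(8n)$. For $g\sim N(0,I_d)$ we have $\E\, e^{\|g\|^2/4}=2^{d/2}$, so Markov's inequality gives $\Pr[\|g\|>R]\le 2^{d/2}e^{-R^2/4}\le 1/(8n)$. By Lemma~\ref{lem:gauss} and a union bound, with probability at least $1/2$ the $3n+1$ points $z_0$ and $z_{t,j}$ all have norm at most $R$. In that case, for every $t\in[n]$,
\[
\Big\|\sum_{i=1}^tx_iv_i\Big\|=\Big\|\sum_{j=1}^3(z_{t,j}-z_0)\Big\|\le6R.
\]
One run takes $O(nd)$ time, and so does checking its prefix sums. We repeat until the check succeeds, which takes at most two runs in expectation.
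\end{proof}

\section{The Steinitz Problem and $\ell_\infty$ to $\ell_2$ Prefix Discrepancy}\label{sec:cor}

Corollary~\ref{cor:infty} is Theorem~\ref{thm:main} applied to the vectors $v_i/\sqrt d$. For Corollary~\ref{cor:steinitz} we recall the reduction of Chobanyan \cite{Cho94}, in the iterated form of Harvey and Samadi \cite{HS14}.

\begin{proof}[Proof of Corollary~\ref{cor:steinitz}]
Suppose that the partial sums $P_t$ of the current ordering have norm at most $M$. Theorem~\ref{thm:main} gives signs whose prefix sums $S_t$ have norm at most $6R$. List the vectors with sign $+1$ in their current order, followed by those with sign $-1$ in reverse order. Since the total is zero, every new partial sum equals $(P_t+S_t)/2$ or $-(P_t-S_t)/2$ for some $0\le t\le n$. Its norm is thus at most $(M+6R)/2$. Starting from $M=n$, we reach $M\le6R+1$ after $\lceil\log n\rceil$ rounds.
\end{proof}

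\section{Concluding Remarks}\label{sec:conclusion}

\noindent\textbf{Other Uses of the Rule.}
The same two steps reprove Aden-Ali's coupling lemma in full. Given $p_j^\pm\in[0,1/3]$ with $p_j^++p_j^-\ge1/3$, open $+1$ for particle $j$ when $U\le3p_j^+$, and open $-1$ when $1-U\le3p_j^-$. Rule~\ref{rule:parity} then yields steps with $\Pr[\delta_j=\pm1]=p_j^\pm$ whose sum is a sign. It can therefore replace that lemma in \cite{AT26} as well.

\smallskip
\noindent\textbf{Two Particles Are Not Enough.}
Liu, Sah and Sawhney \cite{LSS22} observed that a single walk with steps $\pm v$ cannot preserve a Gaussian. The obstruction extends to two particles. Let $v$ be a unit vector. Suppose that particle $j\in\{1,2\}$ moves by $\delta_jv$, where the law of $\delta_j\in\R$ depends only on its own position and the move preserves $\gamma$. Suppose also that for every pair of positions the steps can be coupled so that $\delta_1+\delta_2=\pm1$.

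Let $c_j(z)$ be the mean of $e^{\mathrm{i}\pi\delta_j}$ at position $z$. Then $c_1(z)=-\overline{c_2(z')}$ for all $z,z'$, so both functions are constant. The move multiplies $\E\, e^{\mathrm{i}\pi\langle z,v\rangle}=e^{-\pi^2/2}$ by $c_j$. Invariance thus forces $c_1=c_2=1$, a contradiction.

\smallskip
\noindent\textbf{Removing the Dependence on $n$.}
A single run of the algorithm is online, and online algorithms cannot avoid a term $\sqrt{\log n}$ even when $d=2$ \cite{KRR24}. An algorithmic version of the bound announced in \cite{Ope26} would therefore have to look ahead.

\begin{question}
Can signs with $\ell_2$ prefix discrepancy $O(\sqrt d)$ be found in polynomial time when $d=o(\log n)$?
\end{question}

\appendix

\section{An Implementation with Integers and Fair Coins}\label{app:bits}

\begin{proposition}
For rational vectors $v_1,\dots,v_n$ of norm at most $1$, signs with $\ell_2$ prefix discrepancy $O(\sqrt d+\sqrt{\log n})$ can be found in expected polynomial time on a Turing machine with fair coins.
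\end{proposition}

\begin{proof}
Let $N$ be the least power of two with $N\ge n$, and let $\Lambda=N^{-1}\Z^d$. Round every coordinate of every vector toward zero to a multiple of $1/N$. This increases no norm, and it changes any signed prefix sum by at most $\sqrt d$. Run the algorithm of Section~\ref{sec:alg} on the rounded vectors with two changes. Draw $z_0$ uniformly from $\Lambda\cap[0,1)^d$, and replace $\gamma$ by
\[
\mu(z)=2^{-\ell(z)},\qquad\text{where }\ \ell(z)=\lfloor\|z\|^2/2\rfloor .
\]

For $\|v\|\le1$ we have $\ell(z+v)+\ell(z-v)\le\|z\|^2+1<2\ell(z)+3$, so the left side is at most $2\ell(z)+2$. By AM--GM, $\mu(z+v)+\mu(z-v)\ge\mu(z)$, and Lemma~\ref{lem:open} still holds.

By the computation \eqref{eq:flow}, one step of a particle acts on its distribution by a nonnegative linear map that fixes $\mu$. The bound $\Pr[z_{t,j}=y]\le2^{d/2}N^{-d}\mu(y)$ holds for all $y\in\Lambda$ at $t=0$, and hence at every $t$. Using $\mu(y)\le2\cdot2^{-\|y\|^2/2}$ and comparing a sum with an integral, we get
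\[
\E\,2^{\|z_{t,j}\|^2/4}\le2\cdot2^{d/2}\Big(\frac1N\sum_{m\in\Z}2^{-(m/N)^2/4}\Big)^d
\le2\cdot2^{d/2}\Big(1+\sqrt{4\pi/\ln2}\Big)^d\le2\cdot8^d .
\]
Take $R^2=12d+4\log(16N)$, which is an integer. Markov's inequality gives $\Pr[\|z_{t,j}\|>R]\le1/(8n)$, and the argument of Section~\ref{sec:together} yields the bound $6R+\sqrt d$ for the original vectors.

Finally, the ratios in Step 1 are now powers of two. Almost surely, the tests $U\le2^{-m}$ and $1-U\le2^{-m}$ with $m\ge1$ ask whether the first $m$ binary digits of $U$ are all $0$ or all $1$, respectively. These tests and Rule~\ref{rule:parity} take $O(1)$ coin tosses in expectation. All positions lie in $\Lambda$ and have norm at most $\sqrt d+n$, so after the rounding only integers with $O(\log(2nd))$ bits are needed.
\end{proof}

\end{document}
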